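\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbf{R}}}
\def\C{{\mathbf{C}}}
\def\Z{{\mathbf{Z}}}
\def\HH{{\mathcal{H}}}
\def\AA{{\mathcal{A}}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\sign{\mathop{\mathrm{sign}}\nolimits}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Spherical metrics with conic singularities on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A spherical metric is a conformal metric of curvature $1$ on the Riemann
sphere with finitely many conic singularities. We ask when such a metric,
with all singularities on a circle, has to be the double of a spherical
polygon. We prove that this is so, up to equivalence, if no chord joining two
singularities with non-integer angles crosses a chord joining two
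singularities with angles greater than one full turn. Every arrangement of
types of angles which violates this condition admits a counterexample.
For integer angles the result is the B.~and M.~Shapiro conjecture for rational
functions, proved by Eremenko and Gabrielov; in general the equations for the
accessory parameters are transcendental. The method also gives a lower
estimate for the number of spherical polygons with three non-integer angles
and any number of corners. It contains the estimate of Eremenko, Gabrielov
and Tarasov for quadrilaterals.
\end{abstract}

\section{Introduction}\label{sec:intro}

A {\em spherical metric} is a conformal metric of curvature $1$ on the Riemann
sphere with $n$ conic singularities. In a local coordinate $z$ centered at
a singularity, the length element is comparable to $|z|^{\alpha-1}|dz|$, where
$\alpha>0$, $\alpha\neq1$. We call $\alpha$ the {\em angle}; it contains
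$2\pi\alpha$ radians. The metric is the pull-back of the standard one by a
multivalued {\em developing map} whose monodromy consists of rotations.
Two metrics are {\em equivalent} if their developing maps differ by a
linear-fractional transformation. A class contains only one metric, unless the
monodromy is {\em co-axial}, that is, consists of rotations about one axis.

Suppose that the singularities lie on a circle. A metric is
{\em symmetric} if the reflection in this circle is an isometry. In this case
each of the two complementary disks is a {\em spherical polygon}: its sides are
geodesic, and its interior angles are $\pi\alpha_j$ radians. Conversely, the
double of a spherical polygon is a symmetric metric.

Classes of metrics with given singularities and angles correspond to the
solutions of a system of equations for $n-3$ complex accessory parameters of
a Fuchsian equation; see the survey \cite{E}. There are finitely many
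solutions \cite{Tan}, and for generic angles their number counted with signs is
known \cite{CL}. Polygons correspond to the {\em real} solutions. So the basic
question in counting polygons is how many solutions are real and, first of all,
when they all are.

All solutions are known to be real, for every position of the singularities on
the circle, in the following cases.
\begin{itemize}
\item[(a)] All angles are integers. This is the B.~and M.~Shapiro conjecture for
rational functions \cite{EG}.
\item[(b)] Two angles are not integers, and they are adjacent \cite{EGT1}.
\item[(c)] $n=4$, one angle is an integer, and the opposite angle is less than
$1$. This follows from the lower estimate in \cite{EGT3}, which is the starting
point of the present paper.
\item[(d)] All angles are less than $1$. Then the metric is unique \cite{LT}.
\item[(e)] The angles are $(1/2,1/2,1/2,\theta)$. This case comes from
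rectangular tori, where the exact number of metrics was recently found by Chen
and Zhang \cite{CZ}.
\end{itemize}
In the first three cases the equations are algebraic. Further results on
quadrilaterals, obtained by classification of their nets, are in
\cite{EGT2,G}.

It turns out that (a)--(e) are instances of one condition.
\vspace{.1in}

\noindent
{\bf Condition N.} {\em There are no four singularities, listed in their cyclic
order, such that the first and the third have non-integer angles, while the
second and the fourth have angles greater than $1$.}

\begin{thm}\label{main}
If the singularities of a spherical metric lie on a circle and satisfy
Condition N, then the metric is equivalent to a symmetric one. If its monodromy
is not co-axial, the metric itself is symmetric.
\end{thm}

The number of non-integer angles, the number of integer angles and the area are
all unrestricted here.

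Let us say that an angle is of {\em integer type} if $\alpha\in\{2,3,\ldots\}$,
{\em small} if $\alpha<1$, and {\em large} if $\alpha>1$ is not an integer.
Condition N depends only on the cyclic sequence of types. In these terms
Theorem \ref{main} is a complete answer.

\begin{thm}\label{converse}
Every cyclic sequence of types which violates Condition N is realized by
a spherical metric, with singularities on a circle, which is not equivalent to
a symmetric one.
\end{thm}

Under Condition N every count of metrics becomes a count of polygons. For
example, put $\rho=(\sum\alpha_j-n+2)/2$, and suppose that $\rho>0$ is not the
sum of a non-negative integer and some of the $\alpha_j$. Let $d$ be the sum of
the coefficients at all powers $x^e$ with $e<\rho$ in the series
$(1-x)^{2-n}\prod(1-x^{\alpha_j})$. By \cite{CL}, the set of metrics is compact,
so none is co-axial, and $d$ is the Leray--Schauder degree of the Liouville
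equation which they satisfy. Thus we have

\begin{cor}
Let the angles be as above and satisfy Condition N. If $d\neq0$, then a spherical
polygon with these angles exists for every position of the corners on the
circle. There are at least $|d|$ such polygons whenever the solutions of the
Liouville equation are non-degenerate.
\end{cor}

We do not determine the exact number in the transcendental case. When only three
angles are not integers we can say more, and Condition N is not needed.
Let these angles be $\alpha_0,\alpha_1,\alpha_\infty$, at the points
$0,1,\infty$. Let $\alpha_2,\ldots,\alpha_N$ be integer angles at real points
$z_2,\ldots,z_N$, and $K=\sum_{i=2}^N(\alpha_i-1)$. A metric which is not co-axial
exists if and only if
\begin{equation}\label{between}
\cos\pi\alpha_1\ \mbox{ lies strictly between the numbers }\
(-1)^{K+1}\cos\pi(\alpha_0\pm\alpha_\infty).
\end{equation}
The metrics then correspond to the solutions of an algebraic system; there are at
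most $\alpha_2\cdots\alpha_N$ of them, with equality for generic $z_i$
\cite{ET}. Define integers $Q_l$ and $\sigma(\eta)$ by
$$\prod_{i=2}^N\sum_{k=0}^{\alpha_i-1}(-x\sign z_i)^k=\sum_{l=0}^KQ_lx^l,$$
$$\sigma(\eta)=\sum_{l=0}^KQ_l\prod_{r=1}^l
\sign\left((\eta+K+1-2r)^2-\alpha_1^2\right).$$

\begin{thm}\label{count}
Suppose that (\ref{between}) holds. The number of spherical polygons with these
corners and angles, counted with multiplicity, is at least
$\max|\sigma(\alpha_0\pm\alpha_\infty)|$. For quadrilaterals, and for generic
$z_i$, the same estimate holds without multiplicities.

If all $z_i$ are negative, and either $\alpha_1<1$ or
$\alpha_0+\alpha_\infty>\alpha_1+K-1$, then there are exactly
$\alpha_2\cdots\alpha_N$ distinct polygons.
\end{thm}

For quadrilaterals this implies the final theorem of \cite{EGT3}, without any use
of nets.

We prove that the accessory parameters are real by showing that they are
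eigenvalues of symmetric operators of the Gaudin model. This strategy is due to
Mukhin, Tarasov and Varchenko \cite{MTV}. Lower estimates by the signature of
an indefinite form appear in \cite{MT} and \cite[Section 2]{EGT3}. The formula for
the eigenfunction is Sklyanin's separation of variables \cite{Skl}. Gaudin
operators on spaces of two-sided series have been used in the physics
literature, see \cite{JLN}.

Two further ingredients are needed in the transcendental case. The first is that
the triangle inequalities in the {\em monodromy group} are exactly the conditions
for positivity of an inner product on such a space. A small angle contributes a
representation of the complementary series of the universal cover of $SU(1,1)$
\cite{Puk}, an integer angle contributes a representation of $SU(2)$, and the two
can be combined when they lie on opposite half-lines. The second is a
continuation argument which shows that the eigenvector is square summable.

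Section \ref{sec:equation} reduces Theorem \ref{main} to a statement about
Fuchsian equations. The operators are introduced in Section \ref{sec:operators},
and the statement is proved in Sections \ref{sec:separated} and
\ref{sec:continuation}. Theorems \ref{count} and \ref{converse} are proved in
Sections \ref{sec:count} and \ref{sec:converse}.

\section{Accessory parameters and traces of the monodromy}\label{sec:equation}

{\bf 1.} Place two singularities at $0$ and $\infty$, and the others at real
points $z_1,\ldots,z_N$, where $N=n-2$. Put $\vartheta=t\,d/dt$. The developing map
is a ratio of two solutions of
\begin{equation}\label{ode}
\vartheta^2y=\tau(t)y,\qquad
\tau(t)=\frac{\alpha_0^2}{4}+\sum_{j=1}^N\left(
\frac{\alpha_j^2-1}{4}\,\frac{z_jt}{(t-z_j)^2}+\frac{c_jt}{t-z_j}\right),
\end{equation}
where the accessory parameters $c_j$ satisfy
\begin{equation}\label{relation}
c_1+\cdots+c_N=(\alpha_\infty^2-\alpha_0^2)/4.
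\end{equation}
The exponents are $\pm\alpha_0/2$ at $0$, $\pm\alpha_\infty/2$ at $\infty$, and
$(1\pm\alpha_j)/2$ at $z_j$. The monodromy lies in $SL(2,\C)$. Classes of metrics
correspond bijectively to the equations whose monodromy is {\em unitarizable},
that is, conjugate to a subgroup of $SU(2)$. The length element is
$|dt|/(|t|\Phi)$, where $\Phi=|y_1|^2+|y_2|^2$, and $y_1,y_2$ is a basis of
solutions with unitary monodromy and $|y_1\vartheta y_2-y_2\vartheta y_1|=1/2$.

A class contains a symmetric metric if and only if all $c_j$ are real. Indeed,
the reflection replaces $c_j$ by $\overline{c_j}$, which gives necessity. If the
$c_j$ are real, then $\Phi(t)+\Phi(\overline t)$ is again a single-valued positive
Hermitian form in the solutions, and a constant multiple of it defines a
symmetric metric.
\vspace{.1in}

\noindent
{\bf 2.} Let $\alpha_i$ be an integer. The point $z_i$ is {\em apparent} if the
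solutions contain no logarithms there. This is necessary for unitarizability, and
the local monodromy is then the scalar $(-1)^{\alpha_i-1}$. In the variable
$s=\log(t/z_i)$ we have
$$\tau=\frac{\alpha_i^2-1}{4s^2}+\frac{c_i}{s}+r_0+r_1s+\cdots,$$
where the $r_k$ are affine functions of $c=(c_1,\ldots,c_N)$. The coefficients of
a solution $s^{(1-\alpha_i)/2}(1+a_1s+\cdots)$ satisfy
$$k(k-\alpha_i)a_k=c_ia_{k-1}+r_0a_{k-2}+\cdots+r_{k-2}a_0,\qquad a_0=1.$$
Taking $k=\alpha_i$, we see that $z_i$ is apparent if and only if
\begin{equation}\label{apparent}
c_i^{\alpha_i}+(\mbox{a polynomial in $c$ of degree less than $\alpha_i$})=0.
\end{equation}
For $\alpha_i=2$ this equation reads
\begin{equation}\label{two}
(c_i-1/4)^2=\tau_i(z_i),
\end{equation}
where $\tau_i$ is $\tau$ with the $i$-th summand omitted.

Suppose that $\alpha_{p+1},\ldots,\alpha_N$ are integers, $p\geq1$. Fix
$c_1,\ldots,c_{p-1}$ and eliminate $c_p$ by (\ref{relation}). Then the equations
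(\ref{apparent}) with $i>p$ form a system for $c_{p+1},\ldots,c_N$. Looking at the
unknown of the largest absolute value, we see that the solutions are bounded,
locally uniformly in the parameters. So there are $\alpha_{p+1}\cdots\alpha_N$
solutions counting multiplicity, and they depend continuously on the parameters.
We put $K=\sum_{i>p}(\alpha_i-1)$.
\vspace{.1in}

\noindent
{\bf 3.} Now we restate Condition N.

\begin{lemma}\label{arcs}
If $n\geq4$ and Condition N holds, then two of the singularities divide the circle
into open arcs such that all angles on one arc are small, and all angles on the
other are integers.
\end{lemma}

{\em Proof.} Three large angles together with any fourth one violate
Condition N. Suppose that there are two large angles, and consider the two arcs
between them. The condition forbids small angles on both arcs, integer angles on
both arcs, and a small and an integer angle on the same arc. So these two points
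have the required property.

If there is one large angle, read the other angles starting from it. The
subsequences (small, integer, small) and (integer, small, integer) are forbidden.
So we take the large angle and the last point of the first block of equal types.
If there are no large angles, the small ones are consecutive, and the claim is
clear.
\vspace{.1in}

We send these two points to $0$ and $\infty$ and arrive at the following
situation:
\begin{equation}\label{position}
\begin{array}{ll}
0<z_1<\cdots<z_p,\quad&0<\alpha_j\leq1\quad(1\leq j\leq p),\\
z_{p+1},\ldots,z_N<0,&\alpha_i\in\Z\quad(i>p).
\end{array}
\end{equation}
The angles $\alpha_0,\alpha_\infty$ are arbitrary. We may assume that $p\geq1$,
adding if necessary a regular point with $\alpha_1=1$, $c_1=0$. Put $z_0=0$. For
$0\leq k\leq p$, let $M_k$ be the monodromy along a simple loop which surrounds the
segment $[0,z_k]$ and no other singular points.

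\begin{thm}\label{floquet}
Assume (\ref{position}), and let the negative singular points of (\ref{ode}) be
apparent. Suppose that $\tr M_k=2\cos\pi\varphi_k$, $0\leq k\leq p$, where the
$\varphi_k$ are real and
\begin{equation}\label{triangle}
|\varphi_k-\varphi_{k-1}|\leq1-\alpha_k,\qquad1\leq k\leq p.
\end{equation}
Then all $c_j$ are real.
\end{thm}

{\em Proof of Theorem \ref{main}.} For $n\leq3$ there are no free accessory
parameters, and the equation is real. Let $n\geq4$, and normalize as in
(\ref{position}). For $M\in SU(2)$ define $|M|\in[0,1]$ by $\tr M=2\cos\pi|M|$.
Then $\pi|M|$ is the distance from $M$ to the identity in the bi-invariant metric
of the unit $3$-sphere. With a suitable choice of paths, $M_{k-1}^{-1}M_k$ is the
local monodromy at $z_k$, so $|M_{k-1}^{-1}M_k|=1-\alpha_k$. The triangle
inequality gives (\ref{triangle}) with $\varphi_k=|M_k|$, and Theorem
\ref{floquet} applies.

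\section{The operators and their eigenfunctions}\label{sec:operators}

{\bf 1.} Choose $a\in\{\pm\alpha_0\}$ and $b\in\{\pm\alpha_\infty\}$. We introduce
variables $u_1,\ldots,u_N$ and put
$$D_j=u_j\frac{\partial}{\partial u_j},\qquad
\beta_j(w)=\left(w+\frac12\right)^2-\frac{\alpha_j^2}{4},\qquad
g_j=z_ju_j^{-1}\beta_j(D_j-1).$$
Thus $g_ju_j^{w+1}=z_j\beta_j(w)u_j^w$. Define
$$P(t)=\frac a2+\sum_j\frac{tD_j}{t-z_j},\qquad
U(t)=\sum_j\frac{u_j}{t-z_j},\qquad G(t)=\sum_j\frac{g_j}{t-z_j},$$
\begin{equation}\label{T}
T(t)=P(t)^2+tP'(t)-tU(t)G(t).
\end{equation}
We have $D_j^2-D_j-\beta_j(D_j-1)=(\alpha_j^2-1)/4$. Expansion in partial fractions
therefore shows that $T(t)$ is given by the same formula as $\tau(t)$, with the
numbers $c_j$ replaced by the operators
\begin{equation}\label{C}
C_j=D_j^2+aD_j+\sum_{i\neq j}\frac{2z_jD_iD_j-u_ig_j-u_jg_i}{z_j-z_i}.
\end{equation}
These are Hamiltonians of the trigonometric Gaudin model. They preserve the degree
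of homogeneity, and $\sum C_j=D^2+aD$, where $D=\sum D_j$. So on functions of degree
$(b-a)/2$ they satisfy the relation (\ref{relation}).

The following lemma is Sklyanin's separation of variables in our notation.

\begin{lemma}\label{sov}
Consider a region where $u_1,\ldots,u_N$ and $u_\infty=\sum u_j$ do not vanish, and
the zeros $t_r$ of $U(t)$, of which there are $N-1$, are distinct and non-zero.
If $y_r$ are any solutions of (\ref{ode}), then the function
\begin{equation}\label{Psi}
\Psi=u_\infty^{(b-a)/2}\prod_rt_r^{-a/2}y_r(t_r)
\end{equation}
satisfies $C_j\Psi=c_j\Psi$ for all $j$.
\end{lemma}

{\em Proof.} The formulas
$u_j=u_\infty\prod_r(z_j-t_r)/\prod_{i\neq j}(z_j-z_i)$ show that $u_\infty$ and the
$t_r$ are local coordinates, and that
$$\vartheta_r:=t_r\frac{\partial}{\partial t_r}=\sum_j\frac{t_r}{t_r-z_j}D_j.$$
So $(\vartheta_r+a/2)\Psi$ is the value of $P(t)\Psi$ at $t=t_r$. We apply
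$\vartheta_r+a/2$ once more, using the chain rule and $U(t_r)=0$:
$$(T(t)\Psi)|_{t=t_r}=(\vartheta_r+a/2)^2\Psi=\tau(t_r)\Psi.$$
On the other hand,
$$(T(t)-\tau(t))\Psi=t\sum_j\frac{(C_j-c_j)\Psi}{t-z_j},\qquad
\sum_j(C_j-c_j)\Psi=0.$$
The first sum is a rational function of $t$ whose numerator has degree at most
$N-2$. It vanishes at $N-1$ points, so it is identically zero.
\vspace{.1in}

\noindent
{\bf 2.} Let $\alpha_i$ be integers for $i>p$, and put $\nu_i=(1-\alpha_i)/2$ for
these $i$. Let $\nu_1,\ldots,\nu_p$ be any numbers with
$\nu_1+\cdots+\nu_N=(b-a)/2$. Put
$$\Lambda=\left\{\ell\in\Z^N:\ \sum\ell_j=0,\quad
0\leq\ell_i<\alpha_i\ \mbox{ for }\ i>p\right\},$$
and let $V(\nu)$ be the space of formal sums
$\sum_{\ell\in\Lambda}\Psi_\ell u^{\nu+\ell}$.

For $i>p$ the operator $g_i$ annihilates $u_i^{\nu_i}$ and $u_i^{\nu_i+\alpha_i}$.
Hence the $C_j$ preserve the space of series with all $\ell_i\geq0$, $i>p$, and also
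its subspace of series in which every term has $\ell_i\geq\alpha_i$ for some $i>p$.
So they act on the quotient, which is $V(\nu)$. Any eigenfunction given by such a
series becomes a solution of $C_j\Psi=c_j\Psi$ in $V(\nu)$ when the extra terms are
discarded.

Let the data be real. If the factors $\beta_j$ which occur do not vanish, we define
a Hermitian form in which the monomials are orthogonal. It is the product of the
forms in one variable given by
\begin{equation}\label{form}
\langle u_j^{w+1},u_j^{w+1}\rangle=z_j\beta_j(w)\,\langle u_j^w,u_j^w\rangle.
\end{equation}
Then $g_j$ is adjoint to $u_j$, and the operators (\ref{C}) are symmetric. Notice
that
\begin{equation}\label{signs}
\begin{array}{lll}
\beta_i(\nu_i+l)<0&\mbox{if}&i>p,\quad0\leq l\leq\alpha_i-2,\\[2pt]
\beta_j(\nu_j+l)\geq0&\mbox{if}&|\nu_j|\leq(1-\alpha_j)/2,\quad l\in\Z.
\end{array}
\end{equation}
This is why the integer angles have to be on the negative half-line and the small
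angles on the positive one.

\section{Widely separated singular points}\label{sec:separated}

{\bf 1.} In this section and the next we prove Theorem \ref{floquet}. We mark its
data by the superscript $0$, and allow $z$, $c$ and
$\varphi_1,\ldots,\varphi_{p-1}$ to vary. The angles remain fixed.

We have $\tr M_0=2\cos\pi\alpha_0$ and $\tr M_p=2(-1)^K\cos\pi\alpha_\infty$. So the
signs of $a$ and $b$ can be chosen so that $a\equiv\varphi_0^0$ and
$b+K\equiv\varphi_p^0$ modulo $2$. From now on we put
\begin{equation}\label{nu}
\varphi_0=a,\qquad\varphi_p=b+K,\qquad
\nu_j=(\varphi_j-\varphi_{j-1})/2\quad(1\leq j\leq p).
\end{equation}
Then $\sum_{j=1}^N\nu_j=(b-a)/2$. Let $\nu^0$ correspond to
$\varphi_1^0,\ldots,\varphi^0_{p-1}$. By (\ref{triangle}) and (\ref{signs}),
\begin{equation}\label{positive}
\beta_j(\nu_j^0+l)\geq0,\qquad j\leq p,\quad l\in\Z.
\end{equation}

Let $\omega_j(l)=|\beta_j(\nu_j^0+l)|^{1/2}$ if this number is not zero, and
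$\omega_j(l)=1$ otherwise. Define $\Gamma_j$ by $\Gamma_j(0)=1$ and
$\Gamma_j(l+1)=\omega_j(l)\Gamma_j(l)$. Put $\zeta_j=\sqrt{z_j}$ for $j\leq p$, and
$\zeta_j=\sqrt{-z_j}$ for $j>p$. We use in $V(\nu)$ the coordinates
$$\xi_\ell=\Psi_\ell\prod_{j=1}^N\zeta_j^{\ell_j}\Gamma_j(\ell_j).$$
Let $|\ell|=\sum|\ell_j|$, and let $\HH_s$ be the Hilbert space of sequences with
$\sum(1+|\ell|)^{2s}|\xi_\ell|^2<\infty$.

We will need the estimate
\begin{equation}\label{gamma}
\prod_j\Gamma_j(\ell_j)\leq B^{|\ell|+1},\qquad\ell\in\Lambda,
\end{equation}
with $B$ depending only on the angles and $\nu^0$. Since $\omega_j(l)$ is comparable
to $1+|l|$, we have $\Gamma_j(l)\leq B_1^ll!$ for $l\geq0$, and
$\Gamma_j(l)\leq B_1^{|l|}/|l|!$ for $l<0$. Let $m$ be the sum of the positive
$\ell_j$, which equals the sum of the absolute values of the negative ones. Then
$$\prod_{\ell_j>0}\ell_j!\leq m!\leq N^m\prod_{\ell_j<0}|\ell_j|!,$$
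and (\ref{gamma}) follows.
\vspace{.1in}

\noindent
{\bf 2.} In the next lemma $c$ and $\varphi_1,\ldots,\varphi_{p-1}$ are complex. It is
important that $\varepsilon$ does not depend on them.

\begin{lemma}\label{separated}
There is $\varepsilon>0$ with the following property. Assume (\ref{position}), and
let
$$\varepsilon_k:=z_k/z_{k+1}\leq\varepsilon\quad(1\leq k<p),\qquad
|z_i|\geq2z_p\quad(i>p).$$
Suppose that the negative points are apparent and that
$\tr M_k=2\cos\pi\varphi_k$ for $1\leq k<p$. Then the equations $C_j\xi=c_j\xi$ in
$V(\nu)$ have a non-zero solution $\xi\in\HH_1$.
\end{lemma}

{\em Proof.} Put $v_k=u_k/u_{k+1}$, and consider the product of annuli
$$\Omega=\{v:\ \varepsilon_k^{3/4}<|v_k|<\varepsilon_k^{1/4},\quad1\leq k<p\}.$$
First let $u_i=0$ for $i>p$, and denote the resulting function $U$ by $U_0$.
In $\Omega$, each of the numbers $|u_j|$ is at most $\varepsilon^{1/4}$ times the
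next one, and each of the numbers $|u_j/z_j|$ is at most $\varepsilon^{1/4}$ times
the preceding one. Let $t=z_{k+1}v_kx$ with $|x-1|\leq1/2$. Then $z_k/t$ and
$t/z_{k+1}$ are $O(\varepsilon^{1/4})$, so the terms with numbers $k$ and $k+1$
dominate:
$$U_0(t)=\frac{u_{k+1}}{z_{k+1}}\left(\frac1x-1+O(\varepsilon^{1/4})\right).$$
The constants here and below depend only on $p$. By Rouch\'e's theorem, $U_0$ has a
simple zero
$$t_k=z_{k+1}v_k(1+O(\varepsilon^{1/4})),\qquad z_k<|t_k|<z_{k+1},$$
for each $k<p$. Moreover,
$$u_\infty=u_p(1+O(\varepsilon^{1/4})),\qquad
U_0(z_i)=\frac{u_p}{z_i-z_p}(1+O(\varepsilon^{1/4}))\quad(i>p).$$

Now let the variables $v_i=u_i/u_p$, $i>p$, be small. The zeros $t_k$ persist, and
near each $z_i$ there is one more zero $t_i$, with
$t_i-z_i=-u_i/(U_0(z_i)+o(1))$. These are all $N-1$ zeros of $U$. The functions
$$t_k/v_k,\qquad u_\infty/u_p,\qquad t_i,\qquad(t_i-z_i)/v_i$$
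are holomorphic in a neighborhood of $\Omega\times\{0\}$. They are close to non-zero
constants, so they have single-valued logarithms there.

Since $e^{\pi\sqrt{-1}\varphi_k}$ is an eigenvalue of $M_k$, there is a solution
$y_k\not\equiv0$ such that $t^{-\varphi_k/2}y_k$ is single-valued and holomorphic in
the annulus $z_k<|t|<z_{k+1}$. Since $z_i$ is apparent, there is a solution $y_i$
such that $(t-z_i)^{-\nu_i}y_i$ is holomorphic and non-zero at $z_i$. With these
solutions, (\ref{Psi}) takes the form
$$\Psi=u_p^{(b-a)/2}\prod_{k<p}v_k^{(\varphi_k-a)/2}\prod_{i>p}v_i^{\nu_i}\cdot F(v)
=u^\nu F(v).$$
Here $F$ is single-valued and holomorphic in a neighborhood of
$\Omega\times\{0\}$, and $F\not\equiv0$ on $\Omega\times\{0\}$. Expand $F$ in a Taylor
series in the $v_i$ and in a Laurent series in the $v_k$. By Lemma \ref{sov} we obtain
a non-zero solution of $C_j\Psi=c_j\Psi$ in $V(\nu)$.

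It remains to estimate its coefficients. The monomial $u^\ell$ contains $v_k$ to the
power $n_k=\ell_1+\cdots+\ell_k$. Apply Cauchy's inequalities on the circles
$|v_k|=\varepsilon_k^{3/10}$ if $n_k\geq0$, and $|v_k|=\varepsilon_k^{7/10}$ if $n_k<0$.
They give
$$|\Psi_\ell|\leq\mathrm{const}\cdot\prod_{k<p}\varepsilon_k^{-n_k/2+|n_k|/5}.$$
The $\ell_i$ with $i>p$ are bounded, so $\prod\zeta_j^{\ell_j}$ is comparable to
$\prod_{k<p}\varepsilon_k^{n_k/2}$, and $|\ell|\leq2\sum_{k<p}|n_k|+2K$. Together with
(\ref{gamma}) this yields
$$|\xi_\ell|\leq\mathrm{const}\cdot\prod_{k<p}\left(B^2\varepsilon^{1/5}\right)^{|n_k|}.$$
If $B^2\varepsilon^{1/5}<1$, then $\xi$ decreases exponentially, and the lemma is
proved.

\section{Continuation of the eigenvector}\label{sec:continuation}

{\bf 1.} Let $S_j$ be the shift which increases $\ell_j$ by $1$ and multiplies by
$\omega_j(\ell_j)$. For $j>p$ it is truncated as in the definition of $V(\nu)$. In the
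coordinates $\xi$ we have
\begin{equation}\label{shifts}
u_j=\zeta_jS_j,\qquad g_j=\zeta_j(S_j^*+R_j),\qquad D_j=\nu_j+\ell_j,
\end{equation}
where the asterisk refers to the standard inner product of sequences. For $j>p$ we
have $R_j=0$, by (\ref{signs}). For $j\leq p$, the operator $R_j$ is a shift in the
opposite direction, with the coefficients
$$\beta_j(\nu_j+l)/\omega_j(l)-\omega_j(l).$$
They are bounded, by (\ref{positive}). Consequently
$$\mathcal C=(C_j-c_j)_{j=1}^N:\ \HH_1\to(\HH_{-1})^N$$
is a bounded operator which depends holomorphically on $(z,c,\varphi)$, for $z$ in a
complex neighborhood of the real configurations (\ref{position}). A change of $c$ or
$\varphi$ changes it by an operator which is bounded from $\HH_1$ to $(\HH_0)^N$,
and thus compact as a map to $(\HH_{-1})^N$.

\begin{lemma}\label{fredholm}
For real $z$ as in (\ref{position}) and arbitrary $c,\varphi$, the operator
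$\mathcal C$ has closed range and finite-dimensional kernel.
\end{lemma}

{\em Proof.} Let $t<0$ be distinct from the $z_j$. By (\ref{T}) and (\ref{shifts}),
$$T(t)-\tau(t)=\Bigl(\sum_{j\leq p}\frac{t\ell_j}{t-z_j}\Bigr)^2+|t|\,U(t)U(t)^*$$
up to a compact operator from $\HH_1$ to $\HH_{-1}$. Add these equalities for $p$
distinct values of $t$. The Cauchy matrix $(1/(t-z_j))$ is invertible, so the first
terms add up to a positive definite quadratic form in $\ell_1,\ldots,\ell_p$. The
second terms are non-negative. So the sum is a coercive operator plus a compact one,
and it is a Fredholm operator. As it is a linear combination of the $C_j-c_j$, the
lemma follows.
\vspace{.1in}

The property in Lemma \ref{fredholm} is preserved by small perturbations and by compact
ones. So it holds for all complex $z$ close to the real ones, and all $c,\varphi$. On
this set of parameters, the condition $\ker\mathcal C\neq0$ defines a closed analytic
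subset. Indeed, near a given point we can eliminate the variables complementary to the
kernel at that point. The condition then says that a linear map on a fixed
finite-dimensional space, depending holomorphically on the parameters, is not
injective. This is expressed by the vanishing of minors.
\vspace{.1in}

\noindent
{\bf 2.} We move the singular points as follows:
$$z_k(\lambda)=z_k^0e^{-(p-k)\lambda}\quad(k\leq p),\qquad
z_i(\lambda)=z_i^0e^\lambda\quad(i>p).$$
For $\lambda\geq0$ they satisfy (\ref{position}), and for $\lambda\geq\lambda_0$ they
are separated as required in Lemma \ref{separated}. Let $W\subset\C$ be a thin convex
neighborhood of $[0,\lambda_0+1]$, over which the conclusion of Lemma \ref{fredholm}
holds. The loops defining $M_k$ can be deformed with $\lambda\in W$, so the $\tr M_k$
are holomorphic functions of $(\lambda,c)$.

Let $\Sigma\subset W\times\C^N\times\C^{p-1}$ be the set of triples
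$(\lambda,c,\varphi)$ which satisfy (\ref{relation}), the equations (\ref{apparent})
for $i>p$, and
$$c_k=c_k^0,\qquad\tr M_k=2\cos\pi\varphi_k,\qquad1\leq k<p.$$
It contains the point $(0,c^0,\varphi^0)$. There are $N+p-1$ equations in $N+p$
variables, so every irreducible component of $\Sigma$ has dimension at least $1$.

By paragraph 2 of Section \ref{sec:equation}, the quotient of $\Sigma$ by the
translations $\varphi\mapsto\varphi+2\Z^{p-1}$ projects to $W$ properly and with finite
fibers. So all components of this quotient are curves which project onto $W$. Since
$\Sigma$ is an unramified covering of the quotient, the same is true for the components
of $\Sigma$.

Take a component which contains $(0,c^0,\varphi^0)$. It has uncountably many points
over the interval $[\lambda_0,\lambda_0+1]$, and $\ker\mathcal C\neq0$ at all of them,
by Lemma \ref{separated}. An uncountable analytic subset of an irreducible curve is the
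whole curve. We conclude that, for the original data, there is $\xi\in\HH_1$ with
\begin{equation}\label{eigen}
C_j\xi=c_j^0\xi,\qquad1\leq j\leq N,\qquad\xi\neq0.
\end{equation}

\noindent
{\bf 3.} If all inequalities (\ref{positive}) are strict, then $R_j=0$ at $\nu^0$, and
(\ref{C}) shows that the $C_j$ are symmetric. Hence
$c_j^0\|\xi\|^2=\langle C_j\xi,\xi\rangle$ is real.

In general $\beta_j(\nu_j^0+l)$ can vanish, for at most two values of $l$ for each
$j\leq p$. We cut $\Lambda$ between $\ell_j=l$ and $\ell_j=l+1$ for all such $j,l$, and
obtain finitely many blocks. The operators $g_j$ do not cross the cuts, and the $u_j$
cross them only in the direction of increasing $\ell_j$. So all $C_j$ are block
triangular with respect to one partial order. Their diagonal blocks are symmetric,
since $g_j$ is adjoint to $u_j$ inside each block. Take a minimal block on which $\xi$
does not vanish. The restriction of $\xi$ to it satisfies (\ref{eigen}) for the
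diagonal blocks, and again the $c_j^0$ are real.

This completes the proof of Theorems \ref{floquet} and \ref{main}.

\section{Polygons with three non-integer angles}\label{sec:count}

{\bf 1.} {\em Proof of Theorem \ref{count}.} Now $p=1$ and $z_1=1$, the angle
$\alpha_1$ is not necessarily small, and $z_2,\ldots,z_N$ have any signs. By
\cite{ET}, under condition (\ref{between}) every solution of the system
(\ref{relation}), (\ref{apparent}) gives irreducible unitarizable monodromy. So the
polygons correspond bijectively to the real solutions.

Let $\AA$ be the quotient of $\C[c_1,\ldots,c_N]$ by the ideal of this system. Choose
the signs so that $b-a$ is a given one of the numbers $\eta=\alpha_0\pm\alpha_\infty$.
Then $\nu_1=(\eta+K)/2$, and the space $V=V(\nu)$ has the same dimension as $\AA$,
namely $\alpha_2\cdots\alpha_N$.

Consider (\ref{ode}) as an equation with coefficients in $\AA$. The relations
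(\ref{apparent}) hold in $\AA$, so near each $z_i$, $i\geq2$, there is an $\AA$-valued
solution $y_i=(t-z_i)^{\nu_i}(1+\cdots)$. For small $u_i/u_1$, the zeros of $U$ are
close to $z_2,\ldots,z_N$, as in the proof of Lemma \ref{separated}. Lemma \ref{sov}
and its proof remain valid with values in $\AA$. They give $\Psi\in V\otimes\AA$ with
$C_j\Psi=c_j\Psi$, whose coefficient $\Psi_0$ is a non-zero scalar.

We regard $\Psi$ as a linear map $V^*\to\AA$. It transforms the transpose of $C_j$ into
multiplication by $c_j$. So its image is an ideal, and this ideal contains $1$.
Comparing the dimensions, we see that the map is an isomorphism. Thus the $C_j$
commute, their joint eigenvalues are the solutions of our system, and the dimensions of
the generalized eigenspaces are the multiplicities.

We have $4\beta_1(\nu_1-r)=(\eta+K+1-2r)^2-\alpha_1^2$, which is not zero by
(\ref{between}). So the form (\ref{form}) is non-degenerate, and by (\ref{signs}) its
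signature is $\pm\sigma(\eta)$. Generalized eigenspaces are orthogonal unless their
eigenvalues are complex conjugate. Hence the non-real ones contribute nothing to the
signature, and the real solutions have total multiplicity at least $|\sigma(\eta)|$.

For generic $z_i$ all solutions are simple \cite{ET}. For $N=2$ the algebra $\AA$ has
one generator, so each generalized eigenspace is a single Jordan block. A real Jordan
block of size $k$ contains an isotropic subspace of dimension $[k/2]$, and so it
contributes $0$ or $\pm1$ to the signature. This proves the first part.

If the form is definite, the $C_j$ are diagonalizable with real eigenvalues, so all
solutions are real and simple. Let all $z_i$ be negative, $i\geq2$. Then the form is
definite provided that $|\eta+K+1-2r|>\alpha_1$ for $1\leq r\leq K$. This holds for
$\eta=\alpha_0+\alpha_\infty$ if $\eta>\alpha_1+K-1$.

To treat the case $\alpha_1<1$, let $L(\eta)$ be the number of all integers $r$ with
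$|\eta+K+1-2r|<\alpha_1$. It equals $[\alpha_1]$ or $[\alpha_1]+1$. Letting $\alpha_1$
grow from $0$, one sees that $L(\eta)$ is even if and only if
$\cos\pi\alpha_1>(-1)^{K+1}\cos\pi\eta$. So by (\ref{between}),
\begin{equation}\label{even}
L(\eta)\ \mbox{ is even for one of the two values }\ \eta=\alpha_0\pm\alpha_\infty.
\end{equation}
If $\alpha_1<1$, then $L(\eta)=0$ for this value, and the form is definite. The theorem
is proved.
\vspace{.1in}

\noindent
{\bf 2.} Let us compare with \cite{EGT3}. There $N=2$, and the integer angle
$m=\alpha_2$ is opposite to $\alpha_1$, so $z_2<0$. Put
$\Delta=[\alpha_1]+m-[\alpha_0]-[\alpha_\infty]$. The estimate of \cite{EGT3} is
$m-2\kappa_0$, where
$$\kappa_0=\left[\min\left(\frac m2,\ \frac{[\alpha_1]+1}2,\
\frac{\max(0,\Delta+1)}4\right)\right].$$
Write $\max|\sigma(\alpha_0\pm\alpha_\infty)|=m-2\kappa$. We claim that
$\kappa\leq\kappa_0$.

Evidently $\kappa\leq m/2$. The number $\sigma(\eta)$ is the sum of a sequence of $m$
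signs. The sign changes at those $r\in[1,m-1]$ for which $|\eta+m-2r|<\alpha_1$, and
these $r$ are consecutive. If there are $k$ changes, and either $k$ is even or the
changes reach an end of the sequence, then $\kappa\leq\lceil k/2\rceil$. So (\ref{even})
gives $\kappa\leq([\alpha_1]+1)/2$.

Now let $\eta=\alpha_0+\alpha_\infty$, and let $k'$ be the number of positive integers
$j$ with $\eta-m+2j<\alpha_1$. If $\eta-m+2>-\alpha_1$, then there are at most $k'$
changes and they reach an end, so $\kappa\leq\lceil k'/2\rceil$. Otherwise
$k'>L(\eta)\geq[\alpha_1]$, and the same inequality follows from the previous estimate.
If $k'\geq1$, then $2k'<\alpha_1+m-\eta$, whence $2k'\leq\Delta$. Equality would mean
that $\Delta$ is even and that the fractional parts satisfy
$\{\alpha_1\}>\{\alpha_0\}+\{\alpha_\infty\}$, which contradicts (\ref{between}). So
$\lceil k'/2\rceil\leq(\Delta+1)/4$, and the claim follows.

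\section{Metrics without symmetry}\label{sec:converse}

Here we prove Theorem \ref{converse}. Place four points which violate Condition N at
$0,1,\infty,-1$, so that the types at $0$ and $\infty$ are not integer, and the types at
$\pm1$ are not small. If one of the types at $\pm1$ is large, we may assume that the type
at $1$ is large.
\vspace{.1in}

\noindent
{\bf 1.} Take $\alpha_0,\alpha_\infty\in\{1/2,3/2\}$ according to the types. Assign an
angle $\alpha>2n+4$ to the point $1$, and the angle $2$ to the point $-1$. All other
points of integer type get the angle $2$. Each of the four arcs ends at $0$ or $\infty$,
so we can place these points very close to $0$ or $\infty$, with widely separated absolute
values. The remaining points are ignored for the moment.

We require all points with angle $2$ to be apparent, and claim that the system
(\ref{relation}), (\ref{two}) has no real solutions. By continuity of the solutions, it
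is enough to consider the limit of infinite separation. For a point near $0$, equation
(\ref{two}) becomes $(c_i-1/4)^2=\mu^2/4$, where $\mu^2/4$ is the sum of $\alpha_0^2/4$
and of the $c_j$ at the points closer to $0$. Then $\mu^2/4+c_i=(\mu\pm1)^2/4$. So each
of these points changes the effective angle at $0$ by $\pm1$. The same happens at
$\infty$. We are left with four points and with real effective angles
$\mu_0,\mu_\infty$ of absolute value less than $n+2$. Equation (\ref{two}) for the
parameter $c$ at $-1$ reduces to
$$16c^2=2\mu_0^2+2\mu_\infty^2-\alpha^2<0.$$
This proves the claim.
\vspace{.1in}

\noindent
{\bf 2.} Suppose that the type at $1$ is integer, and take an integer $\alpha$. Then the
point $1$ is apparent as well. Otherwise its local monodromy is $\pm(I+J)$, where
$J\neq0$ is nilpotent. The local monodromies at $0$ and $\infty$ have trace zero, so
$\tr M_0J=0$, and the line $\ker J$ is invariant under the whole monodromy group. A
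solution spanning this line is a polynomial times a product of powers of $t$, $t-1$ and
the $t-z_i$. The exponents are at least $-3/4$, $(1+\alpha)/2$ and $-1/2$, respectively.
But no solution grows faster than $|t|^{3/4}$ at infinity, and we have a contradiction
with $\alpha>2n+4$.

So the monodromy is generated by $M_0$ and scalars $\pm1$, and it is unitarizable. If $0$
and $\infty$ are the only points of non-integer type, the proof is finished.

Otherwise we construct a non-real equation with exactly three non-integer angles.
With our $\alpha_0,\alpha_\infty$, the two numbers in (\ref{between}) are $1$ and $-1$, so
this condition holds for any non-integer third angle. If the type at $1$ is large, we
simply take a non-integer $\alpha$ in paragraph 1. If it is integer, we insert one of the
ignored points $q$ in its place on the circle, with $\alpha_q=1$ and $c_q=0$. The equation
just constructed is a non-real solution of the system which says that all finite non-zero
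singular points other than $q$ are apparent. It remains non-real when $\alpha_q$ is moved
slightly, up or down according to its type.

In both cases we obtain a metric which is not co-axial and whose equation is not real.
After a small displacement of the points, we may assume that it corresponds to a simple
solution of the algebraic system.
\vspace{.1in}

\noindent
{\bf 3.} Write this metric locally as $e^{2v}|dz|^2$. We show that it is non-degenerate:
a bounded solution $\psi$ of $\psi_{z\overline z}+\frac12e^{2v}\psi=0$ on the sphere is
zero.

The differential $Q=(\psi_{zz}-2v_z\psi_z)\,dz^2$ is holomorphic away from the
singularities. By elliptic estimates $\psi$ is H\"older continuous, so $Q$ has at most
simple poles. It is half of the first variation of the Schwarzian derivative which
corresponds to the variation $\psi$ of $v$.

Near a point with an integer angle $m$, choose the coordinate so that the developing map
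is $f=z^m$, and let $r$ be the spherical distance from this point. Separation of variables
shows that $\psi$ is a sum of terms
$$\mathrm{Re}(a_kz^k)\,(k/m+\cos r),\qquad k\geq0.$$
This is the first variation of $v$ under the deformation
$f+\epsilon\sum a_kz^{m+k}$, which keeps the singularity apparent. So $Q$ satisfies the
linearization of the algebraic system. The solution being simple, $Q=0$.

It follows that the Hessian of $\psi$ is $-\psi$ times the metric. Thus $\psi$ is the
composition of the developing map with a linear function on $\R^3$. This function is
invariant under the monodromy, which is not co-axial. So $\psi=0$.

Finally, insert the remaining points with the angles $1$. Let $\mathrm{ch}$ denote the
chordal distance. Write the metrics as $he^{2w}$ times the standard one, where
$h=\prod_j\mathrm{ch}(\cdot,z_j)^{2\alpha_j-2}$ and the product is over all $n$ points.
The curvature equation says that the Laplacian of $w$ plus $he^{2w}$ is a constant
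determined by the angles. The weight $h$ depends continuously on the angles in $L^s$, for
some $s>1$. By the non-degeneracy just proved, the implicit function theorem in $W^{2,s}$
gives a nearby metric for all nearby angles. We move each angle $1$ up or down according
to its type, and we increase the angle $2$ at $-1$ if its type is large. The new equation
is close to the old one, so it is not real. This proves Theorem \ref{converse}.

\end{document}
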